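\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}

\newcommand{\pa}[1]{\left({#1}\right)}
\newcommand{\cro}[1]{\left[{#1}\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bM}{\boldsymbol{\mathcal{M}}}
\newcommand{\bB}{\boldsymbol{\mathcal{B}}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gQ}{\mathbf{Q}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gw}{\mathbf{w}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\gell}{\boldsymbol{\ell}}
\newcommand{\Ps}{\mathbf{P}^{\star}}
\newcommand{\Pb}{\overline{\mathbf{P}}}
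\newcommand{\Ph}{\widehat{\mathbf{P}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Risk bounds for $\ell$-estimators]{An elementary proof of the risk bounds for $\ell$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\ell$-estimators that Baraud built from robust tests in order to estimate the distribution of $n$ independent observations. Their theory rests on two deviation bounds, a global one and a local one. The latter, which yields the fast rates, was derived from Talagrand's inequality for suprema of empirical processes. We give a short and self-contained proof of both bounds, under the original assumptions and with the original constants, one of which is slightly reduced. Talagrand's inequality is replaced by a comparison between the Laplace transform of one maximum and the expectation of another. For a single observation this comparison follows from the mean value theorem, and it passes to independent sums by Jensen's inequality.
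\end{abstract}

\maketitle

\section{Introduction}
Let $X_{1},\ldots,X_{n}$ be independent observations with unknown joint distribution $\Ps$, let $\bM$ be a model for $\Ps$, possibly misspecified, and let $\gell$ be a loss function. Starting from a family of tests between the elements of $\bM$, \citet{B21} defined an estimator $\Ph$, called an {\em $\ell$-estimator}. His two main theorems state that, for each $\Pb\in\bM$ and with probability close to one,
\[
\gell(\Ps,\Ph)\le C\cro{\gell(\Ps,\Pb)+\text{complexity of $\bM$ at $\Pb$}}.
\]
In the first theorem the complexity is global. This is the result used for the total variation, Wasserstein and $\mathbb{L}_{j}$-losses. In the second, the variances of the tests are assumed to be controlled by the loss and the complexity is local. It leads to rates that may be as fast as $1/n$ and applies, in particular, to the Hellinger loss. Our purpose is to prove these two theorems from first principles.

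The original proof of the first theorem uses the bounded differences inequality of \citet{McD}. The second lies much deeper. Its proof cuts the model into shells and applies to each of them the concentration inequality of \citet{Tal}, in a version that \citet{BBS} derived from \citet{Mas07}. The same version serves for $\rho$-estimators in \citet{BB18}. Behind it stand the entropy method of \citet{Led} and \citet{Mas00}, and the symmetrization and contraction inequalities that are needed to replace an expected supremum of sums of squares by a supremum of variances.

Other proofs of Talagrand's inequality could be substituted. \citet{KR} combine the tensorization of entropy with a differential inequality for the Laplace transform. \citet{Pan} uses symmetrization, the convex distance inequality on the cube and a further concentration inequality for a random variance term. \citet{Sam} goes through infimum-convolution inequalities. There are also results that dispense with Talagrand's inequality, but they concern other estimators or other complexities. \citet{KRV} bound excess risks by offset Rademacher complexities with the help of an exponential Efron--Stein inequality, while \citet{BR} avoid empirical processes by randomizing the estimator and measuring complexity with a prior. We know of no earlier proof of the local bound for $\ell$-estimators that does without a concentration theorem of Talagrand's type.

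We shall see that it is enough to have the inequality
\begin{equation}\label{eq-intro}
\log\E\exp\cro{\sup_{k}\sum_{i=1}^{n}U_{i}(k)}\le 5\,\E\cro{\sup_{k}\sum_{i=1}^{n}U_{i}(k)}+\sup_{k}\sum_{i=1}^{n}\E\cro{U_{i}^{2}(k)}
\end{equation}
for independent centred processes $U_{i}$ whose coordinates have ranges of length at most $1/2$. Because of the factor 5, this is weaker than concentration around the mean. In exchange it can be proven in a few lines, with no entropy, differential inequality, isoperimetry, symmetrization or contraction. This proof is the main contribution of the paper. The factor 5 costs nothing in the final constants.

Several ingredients are borrowed. The deterministic step in Section~\ref{sect-proofs} is a condensed form of Baraud's, and the radii at which we localize are his, although the localization now reduces to summing a geometric series. Establishing an inequality in dimension one, in a form that is stable under products, is the strategy of \citet{Mau}, which \citet{Sam} applied to suprema of sums. These two works are the closest to ours in method. Changing one summand at a time inside a maximum, the others being treated as an arbitrary shift, is familiar from the proof of the contraction principle in \citet{LT}. Comparing a maximum with the coordinate that is largest when one summand is removed is standard in the entropy method; see \citet[Lemma~3.1]{KR}. As for the global bound, its proof was already short and our argument amounts there to the usual proof of the bounded differences inequality. The point is that the same argument now gives the local bound as well.

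The setting is recalled in Section~\ref{sect-setting}. The two theorems and our exponential inequality are stated in Section~\ref{sect-results}. We prove the theorems in Section~\ref{sect-proofs} and the inequality in Section~\ref{sect-other}.

\section{The statistical setting and the assumptions}\label{sect-setting}
The framework and the notation are those of \citet{B21}.

\subsection{The model and the loss}
The coordinates of $\bX=(X_{1},\ldots,X_{n})$ are independent and take their values in a measurable space $(E,\mathcal{E})$. Their distributions $P_{1}^{\star},\ldots,P_{n}^{\star}$, which need not be equal, are arbitrary elements of a set $\sP$ of probabilities, and we write $\Ps=(P_{1}^{\star},\ldots,P_{n}^{\star})$. Let $\sM$ be a finite or countable set of finite, possibly signed, measures on $E$. A model is a nonempty subset $\bM$ of $\sM^{n}$. Given a loss $\ell:\sP\times\sM\to\R_{+}$, we set, for $\gQ=(Q_{1},\ldots,Q_{n})\in\bM$,
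\[
\gell(\Ps,\gQ)=\sum_{i=1}^{n}\ell(P_{i}^{\star},Q_{i})\quad\text{and}\quad\gell(\Ps,\bM)=\inf_{\gQ\in\bM}\gell(\Ps,\gQ).
\]
The symbols $\E_{S}$ and $\Var_{S}$ refer to a variable $X$ with distribution $S$. By convention, the supremum of an empty family of nonnegative numbers is $0$.

\subsection{Assumptions on the tests}
The loss is tied to the data through measurable functions $t_{(P,Q)}:E\to\R$, indexed by $(P,Q)\in\sM^{2}$.

\begin{ass}\label{A1}
There are constants $a_{0}\ge a_{1}>0$ such that, for all $P,Q\in\sM$ and $S\in\sP$,
\begin{itemize}
\item[(i)] $t_{(P,Q)}=-t_{(Q,P)}$;
\item[(ii)] $\E_{S}[t_{(P,Q)}(X)]\le a_{0}\ell(S,P)-a_{1}\ell(S,Q)$;
\item[(iii)] $\sup_{E}t_{(P,Q)}-\inf_{E}t_{(P,Q)}\le 1$.
\end{itemize}
\end{ass}

The local bound also requires a control of the variances.

\begin{ass}\label{A2}
Assumption~\ref{A1} holds and there is a constant $a_{2}>0$ such that, for all $P,Q\in\sM$ and $S\in\sP$,
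\begin{itemize}
\item[(iv)] $\Var_{S}[t_{(P,Q)}(X)]\le a_{2}[\ell(S,P)+\ell(S,Q)]$.
\end{itemize}
\end{ass}

Families with these properties are built in \citet{B21} for the losses mentioned in the introduction.

\section{The $\ell$-estimator and its two risk bounds}\label{sect-results}

\subsection{The estimation procedure}
For $\gP,\gQ\in\bM$, let
\[
\gT(\bX,\gP,\gQ)=\sum_{i=1}^{n}t_{(P_{i},Q_{i})}(X_{i})\quad\text{and}\quad\gT(\bX,\gP)=\sup_{\gQ\in\bM}\gT(\bX,\gP,\gQ).
\]
Given $\epsilon>0$, an $\ell$-estimator is an estimator $\Ph$ with values in $\bM$ such that
\begin{equation}\label{def-est}
\gT(\bX,\Ph)\le\inf_{\gP\in\bM}\gT(\bX,\gP)+\epsilon.
\end{equation}

\subsection{The global and local bounds}
Let us fix $\Pb\in\bM$ and consider the centred process
\[
Z(\gQ)=\gT(\bX,\Pb,\gQ)-\E\cro{\gT(\bX,\Pb,\gQ)},\qquad\gQ\in\bM,
\]
which satisfies $|Z|\le n$ by (iii). The global complexity of the model at $\Pb$ is measured by
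\[
\gw(\Pb)=\E\cro{\sup_{\gQ\in\bM}|Z(\gQ)|}\quad\text{and}\quad v(\Pb)=\frac{\gw(\Pb)}{\sqrt{n}}.
\]
The following result is Theorem~1 of \citet{B21}.

\begin{thm}\label{thm1}
Under Assumption~\ref{A1}, for all $\Pb\in\bM$ and $\xi>0$, every $\ell$-estimator $\Ph$ satisfies, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-thm1}
\gell(\Ps,\Ph)\le\frac{2a_{0}}{a_{1}}\gell(\Ps,\Pb)-\gell(\Ps,\bM)+\frac{\sqrt{n}}{a_{1}}\cro{2v(\Pb)+\sqrt{2\xi}}+\frac{\epsilon}{a_{1}}.
\end{equation}
Moreover, with $C=\max\{2a_{0},2,\epsilon\}/a_{1}$,
\begin{equation}\label{eq-risk}
\E\cro{\frac{\gell(\Ps,\Ph)}{n}}\le C\inf_{\Pb\in\bM}\cro{\frac{\gell(\Ps,\Pb)}{n}+\frac{v(\Pb)+1}{\sqrt{n}}}.
\end{equation}
\end{thm}

To define the local complexity, we set, for $y\ge0$,
\[
\bB(y)=\{\gQ\in\bM,\ \gell(\Ps,\gQ)\le y\},\qquad\gw(\Pb,y)=\E\cro{\sup_{\gQ\in\bB(y)}|Z(\gQ)|},
\]
and then
\begin{align}
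c_{1}&=\frac{a_{1}}{2}\cro{2(1+\log4)+\frac{4a_{1}}{a_{2}}+\frac{16a_{2}\log2}{a_{1}}}^{-1},\label{def-c1}\\
D(\Pb)&=\sup\{y>0,\ \gw(\Pb,y)>c_{1}y\}\vee c_{1}^{-1}.\label{def-D}
\end{align}
Since $\gw(\Pb,y)\le n$, the number $D(\Pb)$ is finite.

\begin{thm}\label{thm2}
Under Assumption~\ref{A2}, for all $\Pb\in\bM$ and $\xi>0$, every $\ell$-estimator $\Ph$ satisfies, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-thm2}
\begin{split}
\gell(\Ps,\Ph)\le{}&\cro{\frac{4a_{0}}{a_{1}}+\frac12}\gell(\Ps,\Pb)-\gell(\Ps,\bM)\\
&+2D(\Pb)+\cro{\frac{4a_{2}}{a_{1}}+1}\frac{8\xi}{a_{1}}+\frac{2\epsilon}{a_{1}}.
\end{split}
\end{equation}
\end{thm}

This implies Theorem~2 of \citet{B21}, which is the same statement with $1$ instead of $1/2$ in the first bracket.

\subsection{An exponential inequality and some heuristics}
Both theorems will be deduced from the next result, the proof of which is given in Section~\ref{sect-other}.

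\begin{prop}\label{prop}
Let $I$ be a nonempty finite or countable set, $\lambda>0$, and $U_{1},\ldots,U_{n}$ independent processes indexed by $I$. Assume that each variable $U_{i}(k)$ is centred and takes its values in an interval of length $\lambda$, which may depend on $i$ and $k$. Set
\[
Y=\sup_{k\in I}\sum_{i=1}^{n}U_{i}(k)\quad\text{and}\quad V=\sup_{k\in I}\sum_{i=1}^{n}\E\cro{U_{i}^{2}(k)}.
\]
Then
\begin{equation}\label{eq-glob}
\log\E\cro{e^{Y}}\le\E[Y]+n\lambda^{2}/8
\end{equation}
and, if $\lambda\le1/2$,
\begin{equation}\label{eq-loc}
\log\E\cro{e^{Y}}\le5\,\E[Y]+V.
\end{equation}
\end{prop}

Inequality \eqref{eq-glob} is classical, and \eqref{eq-loc} is \eqref{eq-intro}. The idea behind the latter is as follows. When one summand is added to the process, the maximum moves for two reasons: the leading coordinate fluctuates, and it may be overtaken by another one. The first effect is centred and costs a variance, as for a sum of real variables. The second is nonnegative and bounded, so that its contribution to an exponential moment is at most a multiple of its mean. We pay for the first by adding to each coordinate its variance, and for the second by multiplying the summand by a constant. Both corrections are kept {\em inside} the maximum. The variances are therefore summed before the supremum is taken, which is why $V$ appears directly.

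\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sect-proofs}
We write $L(\gQ)=\gell(\Ps,\gQ)$ and $L_{\star}=\gell(\Ps,\bM)$ and set, for $\theta\in[0,a_{1})$,
\[
S_{\theta}=\sup_{\gQ\in\bM}\cro{Z(\gQ)-\theta L(\gQ)}.
\]
By (i) and \eqref{def-est},
\[
-\gT(\bX,\Pb,\Ph)=\gT(\bX,\Ph,\Pb)\le\gT(\bX,\Ph)\le\sup_{\gQ\in\bM}\gT(\bX,\Pb,\gQ)+\epsilon,
\]
while (ii) gives
\[
\gT(\bX,\Pb,\gQ)\le a_{0}L(\Pb)-(a_{1}-\theta)L(\gQ)+S_{\theta}\quad\text{for all }\gQ\in\bM.
\]
Using the second display at both ends of the first, we get
\begin{equation}\label{eq-basic}
(a_{1}-\theta)\cro{L(\Ph)+L_{\star}}\le2a_{0}L(\Pb)+2S_{\theta}+\epsilon.
\end{equation}
It remains to bound $S_{\theta}$. For $\lambda>0$ and a nonempty set $I\subset\bM$, (iii) shows that Proposition~\ref{prop} applies to
\[
U_{i}(\gQ)=\lambda\pa{t_{(\overline P_{i},Q_{i})}(X_{i})-\E\cro{t_{(\overline P_{i},Q_{i})}(X_{i})}},\qquad\gQ\in I,
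\]
in which case $Y=\lambda\sup_{\gQ\in I}Z(\gQ)$.

\subsection{End of the proof of Theorem~\ref{thm1}}
We take $\theta=0$, $I=\bM$ and $\lambda=\sqrt{8\xi/n}$. Since $\E[S_{0}]\le\gw(\Pb)$, it follows from \eqref{eq-glob} and Markov's inequality that, with probability at least $1-e^{-\xi}$,
\[
S_{0}\le\gw(\Pb)+\frac{n\lambda}{8}+\frac{\xi}{\lambda}=\gw(\Pb)+\sqrt{\frac{n\xi}{2}}.
\]
Inserting this bound in \eqref{eq-basic} gives \eqref{eq-thm1}. Taking expectations in \eqref{eq-basic} gives $a_{1}\E[L(\Ph)]\le2a_{0}L(\Pb)+2\gw(\Pb)+\epsilon$, hence \eqref{eq-risk}.\qed

\subsection{End of the proof of Theorem~\ref{thm2}}
We take $\theta=a_{1}/2$ and $\lambda=1/(2+8r)\le1/2$, where $r=a_{2}/a_{1}$. Then $\lambda a_{2}\le a_{1}/8$ and, by \eqref{def-c1},
\[
\frac{a_{1}}{4c_{1}}=1+\frac{2}{r}+\frac{\log2}{\lambda}\ge2+\frac{2}{r}+5r\ge2+2\sqrt{10}>8.
\]
Consequently,
\begin{equation}\label{eq-const}
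\lambda a_{2}+4c_{1}+c_{1}\pa{1+\frac{\log2}{\lambda}}\le\frac{a_{1}}{8}+\frac{a_{1}}{8}+\frac{a_{1}}{4}=\theta.
\end{equation}

Let $D=D(\Pb)$ and $y\ge D$. We have $\gw(\Pb,y)\le c_{1}y$: this follows from \eqref{def-D} when $y>D$, and then for $y=D$ because $\gw(\Pb,\cdot)$ is nondecreasing. If $I=\bB(y)$ is nonempty, (iv) gives $V\le\lambda^{2}a_{2}[L(\Pb)+y]$, so that \eqref{eq-loc} and \eqref{eq-const} yield
\begin{align*}
\E\cro{\sup_{\gQ\in\bB(y)}e^{\lambda[Z(\gQ)-\theta y]}}&\le\exp\cro{\lambda y(5c_{1}+\lambda a_{2}-\theta)+\lambda^{2}a_{2}L(\Pb)}\\
&\le2^{-c_{1}y}e^{\lambda a_{1}L(\Pb)/8}.
\end{align*}
This bound is trivially true when $\bB(y)$ is empty. For each $\gQ\in\bM$ there is an integer $j\ge1$ such that $L(\gQ)\le jD\le L(\gQ)+D$. Since $c_{1}D\ge1$, we obtain
\[
\E\cro{e^{\lambda(S_{\theta}-\theta D)}}\le\sum_{j\ge1}\E\cro{\sup_{\gQ\in\bB(jD)}e^{\lambda[Z(\gQ)-\theta jD]}}\le e^{\lambda a_{1}L(\Pb)/8}\sum_{j\ge1}2^{-j}.
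\]
The last sum equals 1. By Markov's inequality, with probability at least $1-e^{-\xi}$,
\[
S_{\theta}\le\frac{a_{1}}{2}D+\frac{a_{1}}{8}L(\Pb)+(2+8r)\xi.
\]
Inserting this bound in \eqref{eq-basic} and multiplying by $2/a_{1}$ gives \eqref{eq-thm2}.\qed

\section{Proof of Proposition~\ref{prop}}\label{sect-other}
Since $U_{i}(k)$ is centred, $|U_{i}(k)|\le\lambda$. Exhausting $I$ by finite subsets and using dominated convergence, we may therefore assume that $I$ is finite. For $u\in\R^{I}$, we write $\max(u)=\max_{k\in I}u(k)$. Given two bounded random vectors $U$ and $W$ in $\R^{I}$, we write $U\preceq W$ when
\begin{equation}\label{def-order}
\log\E\cro{e^{\max(b+U)}}\le\E\cro{\max(b+W)}\quad\text{for all }b\in\R^{I}.
\end{equation}
We need two lemmas, which are proven below. The first one deals with a single observation.

\begin{lem}\label{lem1}
Let $U$ be a centred random vector in $\R^{I}$, each coordinate of which takes its values in an interval of length $\lambda$. Then $U\preceq W$ in both of the following cases:
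\begin{itemize}
\item[(a)] $W(k)=U(k)+\lambda^{2}/8$ for all $k\in I$;
\item[(b)] $\lambda\le1/2$ and $W(k)=5U(k)+\E[U^{2}(k)]$ for all $k\in I$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem2}
If $U\preceq W$, $U'\preceq W'$ and the pairs $(U,W)$ and $(U',W')$ are independent, then $U+U'\preceq W+W'$.
\end{lem}

Let $W_{i}$ be associated to $U_{i}$ as in Lemma~\ref{lem1}. By Lemma~\ref{lem2} and induction, $\sum_{i}U_{i}\preceq\sum_{i}W_{i}$. Choosing $b=0$ in \eqref{def-order}, we get $\log\E[e^{Y}]\le\E[\max(\sum_{i}W_{i})]$. This maximum is equal to $Y+n\lambda^{2}/8$ in case (a) and is at most $5Y+V$ in case (b), which proves \eqref{eq-glob} and \eqref{eq-loc}.\qed

\subsection{Proof of Lemma~\ref{lem1}}
Let us fix $b\in\R^{I}$ and set $H=\max(b+U)$.

Case (a) is the lemma of \citet{Hoe}, whose proof we recall. If $\alpha\le U\le\alpha+\lambda$ coordinatewise, then $H$ lies between $\max(b+\alpha)$ and $\max(b+\alpha)+\lambda$. The second derivative of $\psi(s)=\log\E[e^{sH}]$ is the variance of $H$ under a tilted probability, hence is at most $\lambda^{2}/4$. By Taylor's formula, $\psi(1)\le\E[H]+\lambda^{2}/8$, as required.

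We turn to case (b). Adding the same constant to all the coordinates of $b$ shifts both sides of \eqref{def-order} by that constant. We may thus assume that $\max(b)=b(k_{0})=0$ for some $k_{0}\in I$. The variable $A=U(k_{0})$ then satisfies $-1/2\le A\le H\le1/2$. For $|x|\le1/2$, we have $e^{x}\le2$ and, since $j!\ge2\cdot3^{j-2}$ for $j\ge2$,
\[
e^{x}-1-x\le\frac{x^{2}}{2}\sum_{j\ge0}6^{-j}=\frac35x^{2}.
\]
The mean value theorem gives $e^{H}\le e^{A}+2(H-A)$. As $A$ is centred, we deduce that
\[
\E\cro{e^{H}}\le1+\frac35\E\cro{A^{2}}+2\,\E[H].
\]
Let $M=\E[\max(b+W)]$. Keeping only the coordinate $k_{0}$, we see that $M\ge\E[W(k_{0})]=\E[A^{2}]$. Since $b\le0$, we also have $b+W\ge5(b+U)$ coordinatewise, whence $M\ge5\,\E[H]$. Therefore
\[
\E\cro{e^{H}}\le1+\frac35M+\frac25M\le e^{M},
\]
which is \eqref{def-order}.\qed

\subsection{Proof of Lemma~\ref{lem2}}
Let $\E_{1}$ and $\E_{2}$ denote integration with respect to $(U,W)$ and $(U',W')$ respectively. We fix $b\in\R^{I}$ and set
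\[
G=\E_{1}\cro{\max(b+W'+W)},\qquad M=\E_{2}[G]=\E\cro{\max(b+W+W')}.
\]
Note that $G$ is a function of $W'$ only. Then
\begin{align*}
\E_{1}\E_{2}\cro{e^{\max(b+U+U')-M}}&\le\E_{1}\cro{e^{\E_{2}[\max(b+U+W')-G]}}\\
&\le\E_{2}\E_{1}\cro{e^{\max(b+W'+U)-G}}\le1.
\end{align*}
The first inequality is $U'\preceq W'$ with the shift $b+U$. The second follows from Jensen's inequality and Fubini's theorem. The third is $U\preceq W$ with the shift $b+W'$. Hence $U+U'\preceq W+W'$.\qed

\end{document}
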